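\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\comega}{\overline\Omega}
\newcommand{\wA}{\widetilde A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The critical angle for Dirichlet eigenvalues]{The critical angle for the
existence of Dirichlet eigenvalues of strongly elliptic operators with
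applications to $M$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the Dirichlet realisation of a scalar second-order strongly
elliptic operator with smooth complex coefficients has any spectrum at all.
If the principal symbol lies in a sector $|\arg z|\le\theta$ with
$\theta<\pi/n$, eigenvalues exist by the classical completeness theorem. We
show that, in a class of bounded domains with boundary of finite area which
contains all Lipschitz domains, the critical angle is $\pi/(n-1)$. Below this
angle there are infinitely many eigenvalues; in three dimensions this covers
every strongly elliptic operator. For $n\ge4$ and each larger angle we
construct an operator with $C^\infty$ coefficients, and a non-Lipschitz domain
in the class, for which the spectrum is empty. The $M$-function has infinitely
many poles in the first case and is entire in the second.
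\end{abstract}

\maketitle

\section{Introduction}

The spectral theory of non-selfadjoint elliptic boundary problems goes back to
Carleman \cite{C36}, who obtained Weyl's law for second-order operators with
real principal part. Completeness of the root functions was then proved by
Keldysh \cite{K51} and Browder \cite{B53}. For complex principal parts the
basic result is that of Agmon \cite{A62}. For a second-order Dirichlet problem
in $n$ dimensions whose principal symbol takes its values in the sector
$|\arg z|\le\theta$, it gives completeness when $\theta<\pi/n$. For the theory
in Lipschitz domains we refer to Agranovich \cite{Ag11}.

Strong ellipticity allows any $\theta<\pi/2$. For $n\ge3$ there is therefore a
range of angles in which even the existence of one eigenvalue is in question.
Agranovich and Markus \cite{AM89} showed, on closed manifolds, that the
counting function has the order predicted by Weyl's law as long as the Weyl
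coefficient is nonzero. That coefficient is a complex number, and it can vanish
as soon as $\theta>\pi/n$. Operators with empty spectrum are known in
neighbouring situations. Seeley \cite{S86} found elliptic ones on the circle,
but their symbols take values in all directions. The complex Airy operator
$-d^2/dx^2+ix$ has compact resolvent and no spectrum, but it lives on the whole
line and has an unbounded coefficient. See Sj\"ostrand \cite{Sj09} for a
survey, and Almog and Helffer \cite{AH15} for the corresponding question for
Schr\"odinger operators.

The question is also basic for extension theory. Grubb \cite{G68} parametrised
all closed realisations of an elliptic operator by means of a reference
operator, usually the Dirichlet realisation $A_\gamma$. Brown, Marletta, Naboko
and Wood \cite{BMNW08} related eigenvalues to poles of the $M$-function. Brown,
Grubb and Wood \cite{BGW09} joined the two approaches. They showed that the
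spectrum of every closed realisation is described by a holomorphic family of
boundary operators, except possibly on the set $\sigma(A_\gamma)$, and they
asked how much of the spectrum an $M$-function detects. For a strongly elliptic
operator with complex principal part, one first needs to know whether there is
any Dirichlet spectrum to detect.

In this paper we determine the critical angle for scalar operators with smooth
coefficients. We work in the class of \emph{almost Lipschitz} sets. These are
the bounded open sets whose boundary has finite area and is Lipschitz outside a
closed set that carries no inner Minkowski content. In this class the critical
angle is $\pi/(n-1)$.

If $\theta<\pi/(n-1)$, then $A_\gamma$ has infinitely many eigenvalues, whether
or not the Weyl coefficient vanishes (Theorem \ref{thm:exist}). In particular,
\emph{every strongly elliptic operator with smooth coefficients on a bounded
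Lipschitz domain in $\R^3$ has infinitely many Dirichlet eigenvalues}. They are
forced by the boundary term in the heat trace.

If $n\ge4$ and $\theta>\pi/(n-1)$, there is \emph{a strongly elliptic operator
with $C^\infty$ coefficients on $\R^n$, and a bounded almost Lipschitz domain,
for which $\sigma(A_\gamma)$ is empty} (Theorem \ref{thm:empty}). The domain is
a horn of infinite length whose two ends wind around two tori. It is not
Lipschitz. We do not decide whether such an example exists with a Lipschitz or
smooth boundary, nor what happens when $\theta=\pi/(n-1)$.

Several ingredients come from earlier work. The heat trace formula that we need
is classical for smooth boundaries (Greiner \cite{Gr71}, Grubb \cite{G96}). For
the Laplacian on a Lipschitz domain it is due to R.~M. Brown \cite{Br93}; see
also Frank and Larson \cite{FL20}. Our proof for complex coefficients uses no
maximum principle. It rests instead on the exponential weights of Davies
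\cite{D89} and on Schatten class estimates. In the example, the coefficients
extend holomorphically to a half-plane in one variable, which makes the
operator triangular. This is the mechanism behind the Airy operator and the
potentials of Gasymov \cite{Ga80}. The step from triangularity to empty
spectrum is the argument of Ringrose \cite{R62} for continuous nests.

\medskip
\noindent{\bf Plan of the paper.}
Section \ref{sec2} fixes the class of operators and domains, and contains local
trace estimates for the heat semigroup which hold on arbitrary open sets.

In Section \ref{sec3} these estimates give a two-term formula for the heat
trace. We then show that its second coefficient cannot vanish below the
critical angle, and deduce the existence of eigenvalues.

Section \ref{sec4} contains the counterexample. We first construct an operator
without eigenvalues on a cylinder. We then place the cylinder in a bounded part
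of $\R^n$ in such a way that the coefficients extend smoothly.

Section \ref{sec5} draws the consequences for $M$-functions and for general
closed realisations.

\section{The heat semigroup near a rough boundary}\label{sec2}

\subsection{Preliminaries}

Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open, and let
\begin{equation}\label{eq:A}
Au=-\divg(a\nabla u)+b\cdot\nabla u+b_0u
\end{equation}
have complex $C^\infty$ coefficients in a neighbourhood of $\comega$, with $a$
a symmetric matrix. Every scalar second-order operator with smooth coefficients
can be written in this way. The dot denotes the bilinear product.

Let $\mathcal P$ be the convex set of complex symmetric matrices with positive
definite real part. On $\mathcal P$ we use the holomorphic branch of
$(\det a)^{1/2}$ that is positive on real matrices. We assume that $A$ is
strongly elliptic, that is, $a(x)\in\mathcal P$ for $x\in\comega$, and we call
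\begin{equation*}
\theta(A)=\max\{|\arg(a(x)\xi\cdot\xi)| \mid x\in\comega,\ \xi\in\R^n,\ |\xi|=1\}
<\pi/2
\end{equation*}
the \emph{angle} of $A$. After a modification away from $\comega$, we may assume
that $A$ is strongly elliptic on $\R^n$ and equals $-\Delta$ outside a compact
set.

For an open set $O$, the Dirichlet realisation $A_O$ is the operator in
$L_2(O)$ defined by the form of $A$ on $H^1_0(O)$. It generates a holomorphic
semigroup, see \cite{Ka}. We write $A_\gamma=A_\Omega$; this operator has
compact resolvent. Functions on $O$ are extended by zero, so that $e^{-tA_O}$
acts in $L_2(\R^n)$. For $O=\R^n$ we omit the index. The kernel $k_t$ of
$e^{-tA}$ is smooth, and the standard parametrix construction \cite{Gr71,G96}
gives
\begin{equation}\label{eq:free}
k_t(x,x)=(4\pi t)^{-n/2}\bigl((\det a(x))^{-1/2}+O(t)\bigr),\qquad 0<t\le1,
\end{equation}
uniformly in $x$.

Set $\delta(x)=\dist(x,\partial\Omega)$ and
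$\Omega_r=\{x\in\Omega\mid\delta(x)<r\}$.

\begin{definition}\label{def:AL}
The set $\Omega$ is \emph{almost Lipschitz} if $\partial\Omega$ is a disjoint
union $\Sigma\cup S$, with $S$ closed and possibly empty, such that:

(i) near each point of $\Sigma$, the set $\Omega$ is the region above a
Lipschitz graph in suitable orthonormal coordinates, and $\Sigma$ has finite
positive area;

(ii) the quantity
\begin{equation}\label{eq:m}
m(\varepsilon)=\limsup_{r\to0}\;r^{-1}
\bigl|\{x\in\Omega_r\mid\dist(x,S)<\varepsilon\}\bigr|
\end{equation}
tends to $0$ as $\varepsilon\to0$.
\end{definition}

Bounded Lipschitz domains are the case $S=\emptyset$. Fixing an $\varepsilon$
with $m(\varepsilon)<\infty$ and covering the rest of the boundary by finitely
many graphs, one sees that an almost Lipschitz set satisfies
\begin{equation}\label{eq:layer}
|\Omega_r|\le Cr\quad\text{for all }r>0.
\end{equation}
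We denote by $\nu$ the interior unit normal, defined almost everywhere on
$\Sigma$, and by $d\Sigma$ the surface measure.

\subsection{Local trace estimates}

For $P\in\R^n$ and $0\le r\le1$, let $B=B_{P,r}$ be the operator of the form
\eqref{eq:A} with coefficients $a(P+r\,\cdot)$, $rb(P+r\,\cdot)$ and
$r^2b_0(P+r\,\cdot)$. For $r>0$ this is $r^2A$ in rescaled coordinates. Let
$Q=Q_x$ be the unit cube with centre $x$. In this subsection the constants do
not depend on $P$, $r$, $x$ or the open set $O$. We write $s_j$ for singular
values and $\|\cdot\|_p$ for Schatten norms.

If $\phi$ is real and bounded with $|\nabla\phi|\le1$, then
$e^\phi B_Oe^{-\phi}$ is given by a form on $H_0^1(O)$ with the same principal
part as $B$ and with uniformly bounded lower-order coefficients. The usual
bound for the semigroup of such a form gives
\begin{equation}\label{eq:davies}
\|e^\phi e^{-sB_O}f\|_{H^1(\R^n)}\le Cs^{-1/2}\|e^\phi f\|_{L_2},\qquad 0<s\le1.
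\end{equation}
By truncation, this also holds when $\phi$ is only bounded above.

\begin{lemma}\label{lem:schatten}
For every open set $O$,
\begin{equation}\label{eq:schatten}
\|1_Qe^{-B_O}\|_1\le C\int_Oe^{-|y-x|/2}\,dy,\qquad
s_j(1_Qe^{-B_O})\le Cj^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=n+1$ and $\omega(y)=e^{-|y-x|/(2p)}$, and let $l$ be $p$ or $2p$. By
\eqref{eq:davies}, the operators $E_k=\omega^ke^{-B_O/l}\omega^{-k}$,
$0\le k<l$, are bounded from $L_2$ to $H^1(\R^n)$, and their values vanish
outside $O$. Moreover,
\[
\omega^le^{-B_O}=(\omega E_{l-1})\cdots(\omega E_1)(\omega E_0).
\]
The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si05} states that
$\|f(y)g(D)\|_p\le C\|f\|_{L_p}\|g\|_{L_p}$ for $p\ge2$. We apply it with
$f=1_O\omega$ and $g(\xi)=(1+|\xi|^2)^{-1/2}$, and obtain
\[
\|\omega E_k\|_p^p\le C\int_Oe^{-|y-x|/2}\,dy .
\]
In particular $s_j(\omega E_k)\le Cj^{-1/p}$. Note also that
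$1_Q\le C\omega^l$. H\"older's inequality, with $l=p$, gives the first
estimate. The inequality $s_{i+j-1}(FG)\le s_i(F)s_j(G)$, with $l=2p$, gives
the second.
\end{proof}

The integral in \eqref{eq:schatten} extends over $O$ only. This is what will
allow us to discard the thin parts of $\Omega$ near $S$. We also note that a
compact operator $F$ satisfies
\begin{equation}\label{eq:interp}
s_j(F)\le Cj^{-2}\text{ for all }j\quad\Longrightarrow\quad
\|F\|_1\le\sum_j\min\{\|F\|,Cj^{-2}\}\le C'\|F\|^{1/2}.
\end{equation}

For $O\ne\R^n$, the local effect of the boundary condition is measured by
\[
d(B,O,x)=\tr\bigl(1_{Q\cap O}\,(e^{-B}-e^{-B_O})\,1_{Q\cap O}\bigr).
\]

\begin{lemma}\label{lem:decay}
One has
\[
|d(B,O,x)|\le C\int_Oe^{-(|y-x|+\dist(y,\partial O))/4}\,dy .
\]
\end{lemma}

\begin{proof}
Let $\rho=\dist(x,\R^n\setminus O)$. Suppose first that $\rho\le n+2$. By
\eqref{eq:free}, the term containing $e^{-B}$ is at most $C|Q\cap O|$ in
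absolute value. The other term is estimated by \eqref{eq:schatten}. Since
$\dist(y,\partial O)\le|y-x|+n+2$ for $y\in O$, the assertion follows.

Now let $\rho>n+2$. Choose a smooth function $\chi$, with uniformly bounded
derivatives, which equals $1$ for $|y-x|\le\rho-2$ and $0$ for
$|y-x|\ge\rho-1$. Let $f\in L_2(Q)$ and $u(s)=e^{-sB_O}f$. Then
\[
\chi u(1)-e^{-B}f=\int_0^1e^{-(1-s)B}[B,\chi]u(s)\,ds .
\]
The commutator is of first order and is supported where $|y-x|\ge\rho-2$. Hence
\eqref{eq:davies}, with $\phi(y)=\min\{|y-x|,\rho\}$, gives
$\|[B,\chi]u(s)\|_{L_2}\le Cs^{-1/2}e^{-\rho}\|f\|_{L_2}$. Thus
$\|1_Q(e^{-B}-e^{-B_O})1_Q\|\le Ce^{-\rho}$. By \eqref{eq:schatten} and
\eqref{eq:interp}, $|d(B,O,x)|\le Ce^{-\rho/2}$. This suffices, since the part
of the integral taken over $Q$ is at least $ce^{-\rho/4}$.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $P\in\Sigma$ be a point at which the graph representing $\Sigma$ is
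differentiable. Write $\nu=\nu(P)$, $a=a(P)$, $H=\{y\mid y\cdot\nu>0\}$ and
$O_r=(\Omega-P)/r$. Then, for every $x$,
\begin{equation}\label{eq:half}
\lim_{r\to0}d(B_{P,r},O_r,x)=(4\pi)^{-n/2}(\det a)^{-1/2}
\int_{Q_x\cap H}e^{-(y\cdot\nu)^2/(a\nu\cdot\nu)}\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $L_r$ be the Dirichlet realisation of $B_{P,r}$ on $O_r$, and $L_0$ that of
$B_{P,0}$ on $H$. For small $r$, a given compact subset of $H$ lies in $O_r$,
and a given compact subset of $\R^n\setminus\overline H$ does not meet $O_r$.

Let $f_r\to f$ weakly in $L_2(\R^n)$. Let $\mu$ lie outside a closed sector,
with vertex far to the left, that contains the numerical ranges of all the
$L_r$ well inside it. Then $u_r=(L_r-\mu)^{-1}f_r$ is bounded in $H^1(\R^n)$.
Any weak limit point vanishes outside $\overline H$, and so belongs to
$H^1_0(H)$. Testing with $C_0^\infty(H)$ identifies it as $(L_0-\mu)^{-1}f$. By
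Rellich's theorem, $u_r$ converges to this function in $L_2(Q)$. The contour
integral for the semigroup and dominated convergence now give
$1_Qe^{-L_r}f_r\to1_Qe^{-L_0}f$ in $L_2$. Since $1_Qe^{-L_0}$ is compact, it
follows that $1_Qe^{-L_r}\to1_Qe^{-L_0}$ in operator norm. By
\eqref{eq:schatten} and \eqref{eq:interp}, the convergence holds in trace norm.

The term containing $e^{-B_{P,r}}$ converges by \eqref{eq:free}. So the limit
in \eqref{eq:half} exists and equals $d(B_{P,0},H,x)$. When $a$ is real, the
method of images shows that this is the right-hand side of \eqref{eq:half}.
Both expressions are holomorphic functions of $a\in\mathcal P$. For the first
one, this is because the semigroups depend holomorphically on $a$ and the bound
\eqref{eq:schatten} is locally uniform in $a$. Hence they agree on all of
$\mathcal P$.
\end{proof}

\section{Existence of eigenvalues}\label{sec3}

Throughout this section, $\Omega$ is almost Lipschitz.

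\subsection{A two-term formula for the heat trace}

Let $0<t=r^2\le1$. Rescaling \eqref{eq:schatten} and summing over a lattice of
cubes, we find
\begin{equation}\label{eq:upper}
\|e^{-tA_\gamma}\|_1\le Ct^{-n/2}.
\end{equation}
Let $Q^r_x$ be the cube with centre $x$ and side $r$, and set
\[
d_r(x)=\tr\bigl(1_{Q^r_x\cap\Omega}\,(e^{-tA}-e^{-tA_\gamma})\,
1_{Q^r_x\cap\Omega}\bigr).
\]
By scaling, $d_r(P+rx)=d(B_{P,r},(\Omega-P)/r,x)$. For a trace class operator
$F$, the set function $E\mapsto\tr(1_EF1_E)$ has an integrable density.
Therefore Fubini's theorem gives
\begin{equation}\label{eq:average}
\int_\Omega k_t(x,x)\,dx-\tr e^{-tA_\gamma}=r^{-n}\int_{\R^n}d_r(x)\,dx .
\end{equation}
By Lemma \ref{lem:decay} and the inequality $\delta(x)\le|y-x|+\delta(y)$,
\begin{equation}\label{eq:dr}
|d_r(x)|\le Cr^{-n}\int_\Omega e^{-(|y-x|+\delta(y))/(4r)}\,dy
\le C'e^{-\delta(x)/(8r)} .
\end{equation}
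These preparations lead to the following formula.

\begin{theorem}\label{thm:heat}
Let $A$ be strongly elliptic and $\Omega$ almost Lipschitz. Then, as $t\to0$,
\begin{equation}\label{eq:heat}
\tr e^{-tA_\gamma}=c_0\,(4\pi t)^{-n/2}-\tfrac14c_1\,(4\pi t)^{-(n-1)/2}
+o(t^{-(n-1)/2}),
\end{equation}
where
\[
c_0=\int_\Omega(\det a)^{-1/2}\,dx,\qquad
c_1=\int_\Sigma(a\nu\cdot\nu)^{1/2}(\det a)^{-1/2}\,d\Sigma .
\]
\end{theorem}

\begin{proof}
On $\Sigma$, put
\[
q=(4\pi)^{-n/2}(\det a)^{-1/2}\int_0^\infty e^{-h^2/(a\nu\cdot\nu)}\,dh
=\tfrac14(4\pi)^{-(n-1)/2}(a\nu\cdot\nu)^{1/2}(\det a)^{-1/2}.
\]
In view of \eqref{eq:free} and \eqref{eq:average}, we have to show that
$r^{-1}\int d_r\,dx\to\int_\Sigma q\,d\Sigma$.

We first claim that
\begin{equation}\label{eq:local}
r^{-1}\int\zeta d_r\,dx\to\int_\Sigma\zeta q\,d\Sigma
\qquad\text{for }\zeta\in C_0^\infty(\R^n\setminus S).
\end{equation}
If $\supp\zeta$ does not meet $\partial\Omega$, this follows from
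\eqref{eq:dr}. By a partition of unity, we may therefore assume that $\zeta$ is
supported in a small neighbourhood in which $\Omega$ lies above a Lipschitz
graph in the direction of a unit vector $e$. Write $x=P+r\sigma e$ with $P$ on
the graph. Then $dx=r(e\cdot\nu)\,d\sigma\,d\Sigma(P)$, and
$\delta(x)\ge cr|\sigma|$ on $\supp\zeta$. By \eqref{eq:dr},
$|\zeta d_r|\le Ce^{-c|\sigma|}$, so dominated convergence applies. For almost
every $P$, the limit of $d_r(P+r\sigma e)$ is given by \eqref{eq:half} with
$x=\sigma e$. The integral of this limit with respect to
$(e\cdot\nu)\,d\sigma$ is $q(P)$, because the cube has volume one. This proves
\eqref{eq:local}.

Given $\varepsilon>0$, choose $\zeta\in C_0^\infty(\R^n\setminus S)$ with
$0\le\zeta\le1$ and $\zeta=1$ near
$\{P\in\partial\Omega\mid\dist(P,S)\ge\varepsilon/2\}$. The first inequality in
\eqref{eq:dr} gives
\[
r^{-1}\int(1-\zeta)|d_r|\,dx\le
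Cr^{-1}\int_\Omega\bigl(1-\zeta(y)+r\sup|\nabla\zeta|\bigr)
e^{-\delta(y)/(4r)}\,dy .
\]
For measurable $E\subset\Omega$ we have
\[
\int_Ee^{-\delta/(4r)}\,dy=\int_0^\infty|E\cap\Omega_{4r\sigma}|\,
e^{-\sigma}\,d\sigma .
\]
By \eqref{eq:layer}, the term containing $\nabla\zeta$ therefore tends to zero.
Sufficiently near $\partial\Omega$, the function $1-\zeta$ vanishes where
$\dist(y,S)\ge\varepsilon$. So \eqref{eq:m}, \eqref{eq:layer} and Fatou's lemma
give
\[
\limsup_{r\to0}\;r^{-1}\int(1-\zeta)|d_r|\,dx\le Cm(\varepsilon).
\]
Finally, $\int_\Sigma(1-\zeta)|q|\,d\Sigma\to0$ as $\varepsilon\to0$, since $q$
is bounded and $\Sigma$ has finite area. Combining these facts with
\eqref{eq:local} and letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{The boundary term}

The integrand in $c_0$ is the volume density of the complex metric $a^{-1}$.
Its argument can be as large as $n\theta(A)/2$. The integrand in $c_1$ is the
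area density that this metric induces on $\Sigma$, and it involves one
dimension less.

\begin{lemma}\label{lem:phase}
Let $a\in\mathcal P$ satisfy $|\arg(a\xi\cdot\xi)|\le\theta<\pi/2$ for all real
$\xi\ne0$, and let $\nu$ be a real unit vector. Then
\[
\bigl|\arg\bigl((a\nu\cdot\nu)^{1/2}(\det a)^{-1/2}\bigr)\bigr|
\le(n-1)\theta/2 .
\]
\end{lemma}

\begin{proof}
Diagonalising the real and imaginary parts of $a$ simultaneously, we write
$a=F^{\mathsf T}\operatorname{diag}(e^{i\theta_j})F$, with $F$ real and
$|\theta_j|\le\theta$. It follows that the quadratic form of $a^{-1}$ takes its
values in the same sector. So does its restriction $g$ to $\nu^\perp$. By
Cramer's rule, $\det g=(a\nu\cdot\nu)/\det a$. Since $\mathcal P$ is connected,
the number in question is $(\det g)^{1/2}$, with the branch chosen as before.
Diagonalising the $(n-1)\times(n-1)$ matrix $g$ in the same way gives the
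bound.
\end{proof}

Let $N(R)$ be the number of eigenvalues of $A_\gamma$ with real part at most
$R$, counted with algebraic multiplicity.

\begin{theorem}\label{thm:exist}
Let $\Omega\subset\R^n$ be almost Lipschitz, and let $A$ be strongly elliptic
with $\theta(A)<\pi/(n-1)$. Then $A_\gamma$ has infinitely many eigenvalues.
More precisely,
\begin{equation}\label{eq:count}
\limsup_{R\to\infty}R^{-(n-1)/2}N(R)>0,\qquad
\liminf_{R\to\infty}\,(R/\log R)^{-(n-1)/2}N(R)>0 .
\end{equation}
For $n=3$, the condition on the angle holds for every strongly elliptic
operator.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:phase}, the integrand in $c_1$ has positive real part, so
$c_1\ne0$. Whether or not $c_0$ vanishes, \eqref{eq:heat} then gives
$|\tr e^{-tA_\gamma}|\ge ct^{-(n-1)/2}$ for small $t$. The nonzero eigenvalues
of $e^{-tA_\gamma}$ are the numbers $e^{-t\lambda_j}$, where $\lambda_j$ runs
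through the eigenvalues of $A_\gamma$. By Lidskii's theorem, the trace is their
sum. By Weyl's inequality, the sum of their moduli is at most the trace norm.
(For both results see \cite{Si05}.) With \eqref{eq:upper} we obtain
\begin{equation}\label{eq:sum}
ct^{-(n-1)/2}\le\sum_je^{-t\re\lambda_j}\le Ct^{-n/2}
\quad\text{for small }t .
\end{equation}
If $N(R)=o(R^{(n-1)/2})$, the sum would be $o(t^{-(n-1)/2})$. This proves the
first assertion in \eqref{eq:count}.

For the second, take $t=nR^{-1}\log R$. By the upper bound in \eqref{eq:sum},
applied at time $t/2$, the terms with $\re\lambda_j>R$ contribute at most
$Ce^{-tR/2}t^{-n/2}\le C$. The other terms contribute at most $CN(R)$, since
$\re\lambda_j$ is bounded below. The lower bound in \eqref{eq:sum} gives the
result.
\end{proof}

\begin{remark}
The first term of \eqref{eq:heat} does not suffice here. Let $\Omega$ be a ball
centred at $0$, and let $a=e^{i\vartheta(x_1)}I$ with $\vartheta$ odd and
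$|\vartheta|\le\theta$. Then $c_0=\int_\Omega\cos(n\vartheta/2)\,dx$. Whenever
$\theta>\pi/n$, this vanishes for a suitable smooth $\vartheta$.
\end{remark}

\section{An operator with empty spectrum}\label{sec4}

Let $n\ge4$ and $\pi/(n-1)<\theta<\pi/2$. We fix $\alpha$ with
$2/(n-1)<\alpha<2\theta/\pi$ and set
\begin{equation}\label{eq:exponents}
\theta_0=\frac{\pi\alpha}2<\theta,\qquad
\beta=\frac\alpha{2-\alpha}>\frac1{n-2}.
\end{equation}

\subsection{A model on a cylinder}

Take $\chi\in C_0^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$. For
$\operatorname{Im}\tau>0$ define
\[
\log w(\tau)=-\frac\alpha2\int\log\bigl(-i(\tau-\tau')\bigr)\chi(\tau')\,d\tau',
\qquad \kappa=\frac{w'}w,
\]
with the principal branch under the integral. The functions $w$ and $\kappa$
are bounded and holomorphic in the upper half-plane, and smooth up to the real
axis. For real $\tau$,
\begin{equation}\label{eq:w}
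|w(\tau)|\asymp(1+|\tau|)^{-\alpha/2},\qquad |\arg w|\le\theta_0/2,\qquad
w=e^{\pm i\theta_0/2}|w|\ \text{ for }\pm\tau\ge1 .
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants.

Let $e$ be the last basis vector of $\R^{n-1}$, and let
$U=\{\eta\in\R^{n-1}\mid|\eta-2\varepsilon e|<\varepsilon\}$, with
$\varepsilon>0$ small. On the cylinder $\R\times U$ consider
\begin{equation}\label{eq:model}
\mathcal A=-(w^{-1}Y_0)^2-w^{-2}\Delta_\eta,\qquad
Y_0=\partial_\tau-\kappa\,\eta\cdot\nabla_\eta .
\end{equation}
This is minus the Laplacian of $\C^n$ in the complex coordinates
$(\int w\,d\tau,\,w\eta)$. Its principal symbol at the covector $(\xi,\xi')$ is
\[
w^{-2}\bigl((\xi-\kappa\,\eta\cdot\xi')^2+|\xi'|^2\bigr)
=w^{-2}(1+O(\varepsilon))(\xi^2+|\xi'|^2).
\]
For small $\varepsilon$, the argument of the symbol is therefore less than
$\theta$ in absolute value on $\R\times\overline U$.

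Introduce the real coordinates
\[
s=\int_0^\tau|w|\,d\tau',\qquad y=|w(\tau)|\,\eta .
\]
Then $|w|\asymp(1+|s|)^{-\beta}$. For $|\tau|\ge1$ we have $\kappa=|w|'/|w|$,
so that $\partial_s=|w|^{-1}Y_0$. Hence, by \eqref{eq:w},
\begin{equation}\label{eq:ends}
\mathcal A=-e^{\mp i\theta_0}(\partial_s^2+\Delta_y)\quad\text{for }\pm\tau\ge1 .
\end{equation}
On each end, $\mathcal A$ is thus exactly a constant multiple of the Euclidean
Laplacian on a horn. This is what will make a smooth extension possible.

Let $\mathcal V=H^1_0(\R\times U)$, with the scalar product
$(v,\varphi)_{\mathcal V}=\int\nabla v\cdot\nabla\bar\varphi$. Poincar\'e's
inequality on $U$ gives
\begin{equation}\label{eq:poincare}
\|v(\tau,\cdot)\|_{L_2(U)}\le C\varepsilon\|\nabla_\eta v(\tau,\cdot)\|_{L_2(U)} .
\end{equation}

\begin{proposition}\label{prop:model}
Let $\varepsilon$ be sufficiently small. If $\lambda\in\C$,
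$\mathcal Au=\lambda u$ and $w^{(n-2)/2}u\in\mathcal V$, then $u=0$.
\end{proposition}

\begin{proof}
Set $v=w^{(n-2)/2}u$, $J=\eta\cdot\nabla_\eta+(n-2)/2$ and
$Y=\partial_\tau-\kappa J$. We have
\[
w^2\mathcal A=-(Y_0-\kappa)Y_0-\Delta_\eta,\qquad
w^{(n-2)/2}\,Y_0\,w^{-(n-2)/2}=Y ,
\]
and the transpose of $Y$ is $-(Y-\kappa)$. The equation therefore becomes
\[
\int\bigl(Yv\;Y\bar\varphi+\nabla_\eta v\cdot\nabla_\eta\bar\varphi\bigr)
=\lambda\int w^2v\bar\varphi\qquad\text{for all }\varphi\in\mathcal V .
\]
This says that $(I+K_0-\lambda K_1)v=0$, where the operators $K_0$, $K_1$ in
$\mathcal V$ are defined by
\begin{align*}
(K_0v,\varphi)_{\mathcal V}&=\int\bigl(\kappa^2\,Jv\,J\bar\varphi
-\kappa\,Jv\,\partial_\tau\bar\varphi
-\kappa\,\partial_\tau v\,J\bar\varphi\bigr),\\
(K_1v,\varphi)_{\mathcal V}&=\int w^2v\bar\varphi .
\end{align*}
By \eqref{eq:poincare}, $\|Jv\|_{L_2}\le C\varepsilon\|v\|_{\mathcal V}$. So
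$\|K_0\|\le\frac12$ for small $\varepsilon$. The operator $K_1$ is compact, by
Rellich's theorem and since $w\to0$ at infinity.

For an interval $\mathcal I\subset\R$, let $E(\mathcal I)$ be the Fourier
multiplier in $\tau$ with symbol $1_{\mathcal I}$. It is an orthogonal
projection in $\mathcal V$, and it commutes with $\partial_\tau$ and $J$. By
the Paley--Wiener theorem, multiplication by a bounded holomorphic function on
the upper half-plane preserves the $L_2$ functions whose Fourier transform is
supported in a given half-line $[\xi,\infty)$. Applying this to $\kappa$,
$\kappa^2$ and $w^2$, we get
\begin{equation}\label{eq:triangular}
E((-\infty,\xi))\,K_j\,E((\xi,\infty))=0,\qquad \xi\in\R,\quad j=0,1.
\end{equation}

When $\mathcal I$ shrinks to a point of $[-\infty,\infty]$, the projection
$E(\mathcal I)$ tends strongly to zero. Since $K_1$ is compact,
$\|E(\mathcal I)K_1\|\to0$. By the compactness of $[-\infty,\infty]$, we can
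therefore divide $\R$ into consecutive intervals
$\mathcal I_1,\dots,\mathcal I_l$, numbered from the left, such that
$E_k=E(\mathcal I_k)$ satisfies $|\lambda|\,\|E_kK_1\|<\frac12$ for each $k$.

Suppose that $E_iv=0$ for all $i<k$; this is vacuous for $k=1$. Applying $E_k$
to the equation and using \eqref{eq:triangular}, we find
\[
E_kv=-E_k(K_0-\lambda K_1)E_kv .
\]
Since $\|E_k(K_0-\lambda K_1)\|<1$, it follows that $E_kv=0$. By induction,
$v=0$.
\end{proof}

We fix $\varepsilon$ so small that the conclusions of this subsection hold, and
also $3\varepsilon\sup|w|<\frac12$. From now on, constants may depend on
$\varepsilon$.

\subsection{Winding the horn around a torus}

We first place the cylinder in a slab, with one end approaching each face.
Choose a smooth nondecreasing function $\zeta$ on $\R$ with $\zeta=\pm1$ for
$\pm\tau\ge1$ and $|\zeta|\le\frac12$ for $|\tau|\le\frac12$. Choose a smooth
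path $\mathcal R(\tau)$ in $SO(n-1)$ that equals the identity for
$\tau\le-\frac12$, and equals a fixed rotation taking $e$ to $-e$ for
$\tau\ge\frac12$. Define
\[
F(\tau,\eta)=\bigl(s(\tau),\ \zeta(\tau)e+|w(\tau)|\,\mathcal R(\tau)\eta\bigr)
=(s,y',z)\in\R\times\R^{n-2}\times\R .
\]
This is an embedding of $\R\times\overline U$. On each of the two ends
$\pm\tau\ge1$, it differs from the coordinates $(s,y)$ by a Euclidean motion.
Since $\varepsilon\le\eta\cdot e\le3\varepsilon$ on $\overline U$, its image
lies in the slab $|z|<1$, and on the image
\begin{equation}\label{eq:height}
1-|z|\asymp(1+|s|)^{-\beta},\qquad |y'|\le C(1+|s|)^{-\beta}.
\end{equation}

\begin{lemma}\label{lem:lattice}
There is a lattice $\Gamma$ of full rank in the $(s,y')$-space $\R^{n-1}$ such
that, with $\T=\R^{n-1}/\Gamma$, the map $F$ induces a closed embedding of
$\R\times\overline U$ in $\T\times(-1,1)$.
\end{lemma}

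\begin{proof}
For an integer $k\ge1$, the set of $\xi\in[0,1]^{n-2}$ with
$\dist(k\xi,\Z^{n-2})<ck^{-\beta}$ has measure at most
$C(ck^{-\beta})^{n-2}$. By \eqref{eq:exponents}, these measures have sum less
than $1$ when $c\in(0,1)$ is small. So there is a $\xi$ that lies in none of
these sets. For $L\ge1$ let
\[
\Gamma=\{L(k,\,k\xi-j)\mid k\in\Z,\ j\in\Z^{n-2}\}.
\]
Every nonzero $(\sigma_0,\sigma')\in\Gamma$ then satisfies
\begin{equation}\label{eq:dioph}
|\sigma'|\ge cL(1+|\sigma_0|)^{-\beta}.
\end{equation}

Suppose that two points of the image of $F$ differ by $(\sigma_0,\sigma',0)$,
and let $s_1,s_2$ be their first coordinates. The points have the same $z$, so
\eqref{eq:height} gives $1+|s_1|\asymp1+|s_2|$. Hence
$|\sigma_0|\le C(1+|s_1|)$ and $|\sigma'|\le C(1+|s_1|)^{-\beta}$, with $C$
independent of $L$. For large $L$ this contradicts \eqref{eq:dioph}. So the
induced map is an injective immersion. It is proper, because $|z|\to1$ as
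$|\tau|\to\infty$.
\end{proof}

The torus $\T$ has dimension $n-1$, so it is diffeomorphic to a hypersurface in
$\R^n$. A tubular neighbourhood identifies $\T\times[-2,2]$ with a compact
subset of $\R^n$. We make this identification. It changes distances and volumes
only by bounded factors. Let $\Omega$ be the image of $\R\times U$. It is a
bounded domain, diffeomorphic to a ball. Its boundary consists of the smooth
hypersurface $\Sigma$, which is the image of $\R\times\partial U$, and the
closed set $S=\comega\cap\{|z|=1\}$.

\begin{theorem}\label{thm:empty}
Let $n\ge4$ and $\pi/(n-1)<\theta<\pi/2$. There are a strongly elliptic
operator $A$ with $C^\infty$ coefficients on $\R^n$ and $\theta(A)\le\theta$,
and a bounded almost Lipschitz domain $\Omega\subset\R^n$ diffeomorphic to a
ball, such that
\[
\sigma(A_\gamma)=\emptyset .
\]
\end{theorem}

\begin{proof}
Let $\Omega$ be the domain just constructed. We first check Definition
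\ref{def:AL}. The cross-section of the horn at $s$ is a ball in $\R^{n-1}$ of
radius $\asymp(1+|s|)^{-\beta}$. Its centre and radius have bounded derivatives
with respect to $s$. Since $\beta(n-2)>1$, the area of $\Sigma$ is finite.
Moreover, for large $s_0$ and small $r$, the part of $\Omega_r$ where $|s|>s_0$
has volume at most
\[
Cr\int_{s_0}^\infty s^{-\beta(n-2)}\,ds .
\]
By \eqref{eq:height}, a sufficiently small neighbourhood of $S$ meets $\Omega$
only where $|s|>s_0$. This proves condition (ii).

Next we define $A$. Transport $\mathcal A$ to $\comega\cap\{|z|<1\}$. By Lemma
\ref{lem:lattice}, this set is a closed submanifold with boundary of
$\T\times(-1,1)$. Hence the coefficients extend smoothly to a neighbourhood
$V_0$ of it in $\T\times(-1,1)$, and we may take $V_0$ so small that the
principal symbol is nonzero with argument less than $\theta$ in absolute value.
Let $\Delta_0$ be the flat Laplacian of $\T\times\R$, and let
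$V_\pm=\{1-h<\pm z<2\}$. For small $h>0$, the set $V_\pm$ meets the horn only
where $\pm\tau\ge1$. By \eqref{eq:ends}, the transported operator therefore
equals $-e^{\mp i\theta_0}\Delta_0$ on $\Omega\cap V_\pm$. On
$\R^n\setminus\comega$ take $-\Delta$. The four open sets $V_0$, $V_+$, $V_-$
and $\R^n\setminus\comega$ cover $\R^n$. We join the four operators by a
subordinate partition of unity. The resulting operator $A$ has smooth
coefficients on $\R^n$ and agrees with $\mathcal A$ on $\Omega$. Since the
sector is convex, $A$ is strongly elliptic and $\theta(A)\le\theta$.

Finally, let $u\in H^1_0(\Omega)$ satisfy $Au=\lambda u$. The pull-back of the
Euclidean metric to the cylinder is comparable to
$|w|^2(d\tau^2+|d\eta|^2)$. For $\varphi\in C_0^\infty(\Omega)$, the
boundedness of $\kappa$ and \eqref{eq:poincare} therefore give
\[
\|w^{(n-2)/2}\varphi\|_{\mathcal V}^2\le
C\int|w|^{n-2}|\nabla_{\tau,\eta}\varphi|^2\,d\tau\,d\eta
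\le C'\|\varphi\|^2_{H^1(\Omega)} .
\]
By density, $w^{(n-2)/2}u\in\mathcal V$, and Proposition \ref{prop:model} shows
that $u=0$. Since $A_\gamma$ has compact resolvent, its spectrum is empty.
\end{proof}

\begin{remark}
In this example the compact operator $e^{-A_\gamma}$ has no nonzero eigenvalue.
Hence $\|e^{-tA_\gamma}\|^{1/t}\to0$ as $t\to\infty$: all solutions of the heat
equation decay faster than any exponential.
\end{remark}

The example also has a consequence for smooth domains. For selfadjoint
operators, the lowest Dirichlet eigenvalue decreases as the domain grows. For
complex coefficients it can go to infinity.

\begin{corollary}
Let $A$ and $\Omega$ be as in Theorem \ref{thm:empty}, and let
$O_1\subset O_2\subset\cdots$ be smooth domains with union $\Omega$. For every
$R$, the operator $A_{O_j}$ has no eigenvalue with $|\lambda|\le R$ when $j$ is
large.
\end{corollary}

\begin{proof}
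Otherwise there is a sequence of such eigenvalues, with eigenfunctions
normalised in $L_2$. By G\aa rding's inequality, the eigenfunctions are bounded
in $H^1_0(\Omega)$. A subsequence converges weakly there and strongly in $L_2$,
and the limit is an eigenfunction of $A_\gamma$. This is impossible.
\end{proof}

\section{Applications to $M$-functions}\label{sec5}

Let $\Omega$ be any bounded open set, let $A$ be strongly elliptic, and put
\[
\mathfrak a_\lambda(u,h)=\int_\Omega\bigl(a\nabla u\cdot\nabla\bar h
+(b\cdot\nabla u+(b_0-\lambda)u)\bar h\bigr)\,dx,\qquad u,h\in H^1(\Omega).
\]
For $\lambda\in\varrho(A_\gamma)$ and $f\in H^1(\Omega)$, let $K^\lambda_\gamma
f$ be the solution $u$ of $(A-\lambda)u=0$ with $u-f\in H^1_0(\Omega)$. The
$M$-function associated with $A_\gamma$ is the family of forms
\[
M(\lambda)[f,h]=-\mathfrak a_\lambda(K_\gamma^\lambda f,h)
\]
on the space $H^1(\Omega)/H^1_0(\Omega)$ of boundary values. When $\Omega$ is
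smooth, this is the form of the Dirichlet-to-Neumann operator, with the
derivative taken along the interior conormal.

The following fact is proved by the usual unique continuation argument; compare
\cite{BMNW08}. We include the proof because the boundary is arbitrary.

\begin{proposition}\label{prop:poles}
The function $M$ is meromorphic in $\C$, and its poles are exactly the
eigenvalues of $A_\gamma$.
\end{proposition}

\begin{proof}
Regard $R(\lambda)=(A_\gamma-\lambda)^{-1}$ as a meromorphic family of
operators from $H^{-1}(\Omega)$ to $H^1_0(\Omega)$. Then
\[
M(\lambda)[f,h]=-\mathfrak a_\lambda(f,h)
+\mathfrak a_\lambda\bigl(R(\lambda)(A-\lambda)f,h\bigr).
\]
So $M$ is meromorphic, and it is holomorphic on $\varrho(A_\gamma)$. Let
$\lambda_0$ be a pole of $R$ of order $k$. The leading Laurent coefficient of
$R$ has the form $\sum_j\langle\,\cdot\,,v_j\rangle u_j$. Here the $u_j$ are
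linearly independent eigenfunctions of $A_\gamma$ for $\lambda_0$, and the
$v_j$ are linearly independent eigenfunctions of $A_\gamma^*$ for
$\bar\lambda_0$. The coefficient of $(\lambda-\lambda_0)^{-k}$ in
$M(\lambda)[f,h]$ is
\[
\sum_j\mathfrak a_{\lambda_0}(f,v_j)\,\mathfrak a_{\lambda_0}(u_j,h).
\]
It is not identically zero if each of the two families of functionals
$\mathfrak a_{\lambda_0}(u_j,\cdot)$ and $\mathfrak a_{\lambda_0}(\cdot,v_j)$
is linearly independent.

Suppose that a linear combination $u$ of the $u_j$ satisfies
$\mathfrak a_{\lambda_0}(u,h)=0$ for all $h\in C_0^\infty(\R^n)$. Then its
extension by zero is a compactly supported solution of $(A-\lambda_0)u=0$ on
$\R^n$. For linearly independent real $\xi,\xi'$, the quadratic polynomial
$z\mapsto a(\xi+z\xi')\cdot(\xi+z\xi')$ has one zero in each of the upper and
lower half-planes, as one sees by deforming $a$ to $I$ within $\mathcal P$. So
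the characteristic roots are simple. Calder\'on's theorem \cite{Ca58} gives
unique continuation from open sets for elliptic operators with smooth
coefficients and simple characteristic roots. Hence $u=0$. The same argument
applies to the $v_j$ and the formal adjoint.
\end{proof}

Together with Theorems \ref{thm:exist} and \ref{thm:empty}, this gives:

\begin{corollary}
If $\Omega$ is almost Lipschitz and $\theta(A)<\pi/(n-1)$, then $M$ has
infinitely many poles. For $n=3$ this holds for every strongly elliptic $A$.
For $n\ge4$ and every $\theta\in(\pi/(n-1),\pi/2)$, there are an almost
Lipschitz domain and an operator with $\theta(A)\le\theta$ for which $M$ is
entire.
\end{corollary}

\begin{remark}
Let $A_{\min}$ and $A'_{\min}$ be the closures of $A$ and of its formal adjoint
on $C_0^\infty(\Omega)$. Take $A_\gamma$ as the reference operator, assuming it
invertible. By \cite{G68} and \cite[Section 2]{BGW09}, each closed operator
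$\wA$ between $A_{\min}$ and $(A'_{\min})^*$ corresponds to an operator
$T:V\to W$ between closed subspaces of the null-spaces of the two maximal
operators. For $\lambda\in\varrho(A_\gamma)$, the operator $\wA-\lambda$ is
bijective if and only if
\[
T-\lambda\operatorname{pr}_W\bigl(I+\lambda(A_\gamma-\lambda)^{-1}\bigr)\big|_V
\]
is bijective. Under the hypotheses of Theorem \ref{thm:exist}, infinitely many
points are excluded from this criterion. In the example of Theorem
\ref{thm:empty}, no point is excluded: one entire family of boundary operators
describes the whole spectrum of every closed realisation.
\end{remark}

\end{document}
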